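\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{repeat}
\newtheorem*{repeattheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pe}{\mathcal{P}^{ele}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\drawcol}[2]{\foreach \r in {#2}{\draw (#1-1,\r-1) rectangle (#1,\r); \node at (#1-0.5,\r-0.5) {$\times$};}}

\title{Kohnert posets and polynomials of arbitrary diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
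Every diagram of cells in the plane determines a Kohnert poset and a Kohnert polynomial. We classify, among \textbf{all} diagrams, those whose Kohnert poset is ranked, those whose Kohnert poset is bounded, and those whose Kohnert poset is exhausted by elementary moves. For diagrams of the last kind we also classify the monomial multiplicity-free Kohnert polynomials. These four criteria can be tested in polynomial time, and they extend the four main theorems of Bingham, Castellano, Hadaway, Hodges, Ma, Moon, and Salois on northeast diagrams. For unrestricted diagrams, we prove that deciding multiplicity-freeness is coNP-complete. As an application, we show that the Kohnert poset of a Rothe diagram is ranked exactly when the permutation avoids $1432$, $13524$, $14523$, and $134265$.
\end{abstract}

\maketitle

\section{Introduction}

Kohnert \cite{K91} showed that a type-A Demazure character can be computed by dropping the cells of a left-justified diagram according to a simple rule. Applied to the Rothe diagram of a permutation, the same rule produces a Schubert polynomial \cite{A22,W99}. Assaf and Searles \cite{AS22} applied it to an arbitrary diagram, and called the resulting generating functions \emph{Kohnert polynomials}.

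A polynomial is \textbf{monomial multiplicity-free} if none of its coefficients differs from $0$ and $1$. Schubert polynomials with this property were classified by Fink, M\'esz\'aros, and St.~Dizier \cite{FMS21}, and Demazure characters by Hodges and Yong \cite{HY23}. Guo, Lin, and Peng \cite{GLP24} extended both results to the dual characters of flagged Weyl modules. Those characters agree with Kohnert polynomials on southwest diagrams \cite{AABE}, but not on all diagrams.

We now fix the definitions. A \textbf{diagram} is a finite set $D\subset\N\times\N$ of \textbf{cells}, where $\N=\{1,2,\dots\}$. The cell $(r,c)$ lies in row $r$, counted from the bottom, and column $c$, counted from the left. Suppose that $(r,c)$ is the rightmost cell of its row and that $(s,c)$ is the highest empty position below it. Replacing $(r,c)$ by $(s,c)$ is a \textbf{Kohnert move}, which we call the move $r\to s$ in column $c$. It is \textbf{elementary} if $s=r-1$, and a \textbf{jump} otherwise. The \textbf{Kohnert poset} $\PP(D)$ consists of the diagrams reachable from $D$ by Kohnert moves, with $T\le S$ when $T$ is reachable from $S$. We write $\Pe(D)$ for the set of diagrams reachable from $D$ by elementary moves.

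\begin{definition}[\cite{AS22}]
The \textbf{Kohnert polynomial} of $D$ is
\[\K_D=\sum_{T\in\PP(D)}\ \prod_{(r,c)\in T}x_r.\]
\end{definition}

Colmenarejo, Hutchins, Mayers, and Phillips \cite{CHMP23} raised the problem of deciding when $\PP(D)$ is ranked or bounded. For general $D$ they found a sufficient condition for boundedness and two necessary conditions for rankedness. They solved both problems for key diagrams, checkered diagrams, two-row diagrams, and diagrams with at most one cell per column. Shellability was then studied in \cite{KMR24}. The work closest to ours is that of Bingham, Castellano, Hadaway, Hodges, Ma, Moon, and Salois \cite{BCH} on \textbf{northeast} diagrams (Definition~\ref{def:classes}). For these they proved that $\PP(D)=\Pe(D)$ as sets, and gave polynomial-time criteria for multiplicity-freeness, rankedness, and boundedness \cite[Theorems 1.2--1.5]{BCH}. They also proposed classifying all diagrams with $\PP(D)=\Pe(D)$.

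In this paper we solve that classification problem, and we solve the ranked and bounded problems with no hypothesis on $D$. A single statistic governs all the answers. Write $[q,b]=\{q,\dots,b\}$ and $[b]=[1,b]$, and put
\[
w_c(r)=\#\{r'\le r:(r',c)\in D\},\qquad W_c(r)=\max_{c'\ge c}w_{c'}(r).
\]
The statistic $W_c(r)$ is due to Koss, Mayers, and Moon \cite{KMM25}, who showed that the longest chain in $\PP(D)$ has length $\sum_{(r,c)\in D}(r-W_c(r))$.

Call $D$ an \textbf{elementary diagram} if $\PP(D)=\Pe(D)$ as sets. Our first theorem answers the question from \cite{BCH}.

\begin{theorem}\label{thm:ele}
A diagram $D$ is elementary if and only if there are no columns $c<c'$ and rows $q<b$ such that:
\begin{itemize}
\item[(a)] column $c$ has at least two cells in rows $[q,b]$,
\item[(b)] column $c'$ has exactly one cell in rows $[q,b]$, namely $(q,c')$, and
\item[(c)] $W_c(b)\le q$.
\end{itemize}
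\end{theorem}

We turn next to multiplicities. The \textbf{floor} of a cell $x=(r,c)$ of $D$ is
\begin{equation}\label{eq:floor}
\ell(x)=w_c(r)+\min_{b\ge r}\bigl(W_c(b)-w_c(b)\bigr).
\end{equation}
Every northeast diagram is elementary, so the following result extends \cite[Theorem 1.3]{BCH}.

\begin{theorem}\label{thm:mf}
Let $D$ be an elementary diagram. Then $\K_D$ is monomial multiplicity-free if and only if there are no cells $x=(r,c)$ and $y=(r',c')$ of $D$ such that:
\begin{itemize}
\item[(a)] $r<r'$ and $c<c'$, and
\item[(b)] $\ell(x)<r$ and $\ell(y)<r$.
\end{itemize}
\end{theorem}

Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time criterion for this property can cover all diagrams.

\begin{theorem}\label{thm:hard}
Given a diagram $D$ as a $0$-$1$ matrix, it is coNP-complete to decide whether $\K_D$ is monomial multiplicity-free.
\end{theorem}

The two poset properties, in contrast, have short criteria in complete generality. A poset is \textbf{ranked} if it has a \textbf{rank function}, that is, an integer-valued function $\rho$ with $\rho(S)=\rho(T)+1$ whenever $S$ covers $T$. Let $h_c$ be the largest $r\ge0$ with $W_c(r)=r$.

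\begin{theorem}\label{thm:ranked}
For any diagram $D$, the poset $\PP(D)$ is ranked if and only if there are no column $c$ and rows $q<b$ such that:
\begin{itemize}
\item[(a)] column $c$ has at least two cells in rows $[q,b]$,
\item[(b)] some column to the right of $c$ has a cell weakly above row $q$,
\item[(c)] $W_c(b)\le q$, and
\item[(d)] $W_c(q)<q$.
\end{itemize}
When $\PP(D)$ is ranked, $\rho(T)=\sum_{(r,c)\in T}\max(r,h_c)$ is a rank function.
\end{theorem}

Since $D$ is the greatest element of $\PP(D)$, this poset is \textbf{bounded} precisely when it has only one minimal element.

\begin{theorem}\label{thm:bounded}
For any diagram $D$, the poset $\PP(D)$ is bounded if and only if there is no cell $x=(r,c)$ of $D$ such that:
\begin{itemize}
\item[(a)] $W_c(r)<r$, and
\item[(b)] some column to the right of $c$ has more than $W_c(r)+e(x)$ cells, where $e(x)$ is the number of cells above $x$ in column $c$.
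\end{itemize}
\end{theorem}

The proofs show that $q$ and $b$ may be taken among the nonempty rows of $D$ in Theorems~\ref{thm:ele} and~\ref{thm:ranked} and in \eqref{eq:floor}. All four criteria can therefore be tested in time polynomial in the number of cells.

Section~\ref{sec:tools} develops our tools and proves Theorem~\ref{thm:ele}. Theorems~\ref{thm:mf} and~\ref{thm:hard} are proved in Section~\ref{sec:mf}, Theorem~\ref{thm:ranked} in Section~\ref{sec:ranked}, and Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded}. Section~\ref{sec:app} specializes the results to southwest diagrams and Rothe diagrams. The only outside result used in the proofs is the NP-completeness of 3-SAT.

\section{Tools for diagrams}\label{sec:tools}

In this section we introduce a sequence of moves, called compression, on which all four classifications rest. We use it to find how low each cell can fall and to detect when jumps produce new diagrams.

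\subsection{Classes of diagrams}

We often identify a column with its set of occupied rows, and write a diagram as the list of its columns from left to right. Empty columns are allowed.

\begin{definition}\label{def:classes}
Consider all pairs of cells $(r,c),(r',c')\in D$ with $r>r'$ and $c<c'$. The diagram $D$ is \textbf{northeast} if $(r,c')\in D$ for every such pair, and \textbf{southwest} if $(r',c)\in D$ for every such pair.
\end{definition}

We write $w^T_c$ and $W^T_c$ for the statistics of a diagram $T$ other than $D$. Note that
\begin{equation}\label{eq:lip}
0\le W_c(r+1)-W_c(r)\le1\quad\text{and}\quad W_c(r)\le r,
\end{equation}
and that $W_c(r)=r$ exactly when some column $c'\ge c$ contains $[r]$.

\subsection{Positions and compressions}

Kohnert moves preserve the number of cells in each column, so the following definition makes sense.

\begin{definition}
Let $T\in\PP(D)$, and let $x$ be the $j$th lowest cell in column $c$ of $D$. The \textbf{position} $T(x)$ is the row of the $j$th lowest cell in column $c$ of $T$.
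\end{definition}

Thus $D(x)$ is the row of $x$. The map $x\mapsto T(x)$ determines $T$, and it carries the same information as the standard labeling of \cite{BCH}. Suppose that $T$ is obtained from $S$ by the move $r\to s$ in column $c$. Then $T(x)=S(x)-1$ for the cells $x$ of column $c$ with $s<S(x)\le r$, and $T(x)=S(x)$ for all other cells (compare \cite[Lemma 2.7]{BCH}). We say that the move \textbf{lowers} the former cells.

To \textbf{clear row $r$ from column $c$ on} is to apply a Kohnert move to each cell $(r,c')$ with $c'\ge c$, working from right to left. This is possible whenever $W_c(r)<r$, because each such cell then has an empty position below it. Clearing row $r$ changes no $w_{c'}(b)$ with $b\ge r$.

\begin{definition}
For $q\le b$, the \textbf{$(c,q,b)$-compression} clears the rows $b,b-1,\dots,q+1$ from column $c$ on, in this order.
\end{definition}

\begin{lemma}\label{lem:compress}
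If $q\le b$ and $W_c(b)\le q$, then the $(c,q,b)$-compression can be applied to $D$. Let $T$ be the result. If $x$ is the $i$th highest of the cells in rows $[b]$ of a column $c'\ge c$, then
\[T(x)=\min(D(x),\,q+1-i).\]
All other cells keep their positions.
\end{lemma}

\begin{proof}
Each column $c'\ge c$ has at most $q$ cells in rows $[b]$ throughout the process, so every row $r\in[q+1,b]$ can be cleared in its turn.

Let $a_1>a_2>\cdots$ be the rows in $[b]$ occupied by column $c'$ of $D$. We show by descending induction on $r\in[q,b]$ that, once rows $[r+1,b]$ have been cleared, the $i$th of these cells has position $\min(a_i,r+1-i)$. This is clear for $r=b$. Assume it for some $r>q$. Since $a_i+i$ is weakly decreasing, the indices with $a_i\ge r+1-i$ are $1,\dots,k$ for some $k\ge0$. These cells fill the rows $[r+1-k,r]$, while every other cell has position $a_i\le r-i<r-k$. Clearing row $r$ therefore lowers exactly the first $k$ cells, which gives the claim for $r-1$.
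\end{proof}

\begin{proposition}\label{prop:floor}
For every cell $x$ of every diagram $D$, we have $\ell(x)=\min_{T\in\PP(D)}T(x)$.
\end{proposition}

\begin{proof}
Let $x=(r,c)$ and $j=w_c(r)$. Choose $b$ attaining the minimum in \eqref{eq:floor}, and apply the $(c,W_c(b),b)$-compression. Lemma~\ref{lem:compress}, with $i=w_c(b)-j+1$, shows that the result satisfies $T(x)\le\ell(x)$.

For the opposite inequality, define for each $T\in\PP(D)$
\[d^T(b)=W^T_c(b)-w^T_c(b),\qquad \mu(T)=\min_{b\ge T(x)}d^T(b).\]
Taking $b=T(x)$ gives $j+\mu(T)\le W_c^T(T(x))\le T(x)$. Since $\ell(x)=j+\mu(D)$, it suffices to prove that $\mu(T)\ge\mu(S)$ whenever $T$ is obtained from $S$ by one move $p\to s$. A move outside column $c$ fixes $w_c$ and the position of $x$, and it cannot decrease $W_c$. So assume that the move is in column $c$, and let $b\ge T(x)$.

\textbf{Case 1:} $b\notin[s,p-1]$. Then $d^T(b)=d^S(b)$. Moreover $b\ge S(x)$: if $x$ is lowered, then $b\ge T(x)\ge s$, which forces $b\ge p\ge S(x)$. Hence $d^T(b)\ge\mu(S)$.

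\textbf{Case 2:} $b\in[s,p-1]$. Column $c$ of $T$ contains $[s,p-1]$, so $d^T$ is weakly decreasing on this interval by \eqref{eq:lip}. Row $p$ of $T$ is empty from column $c$ on. Therefore
\[d^T(b)\ge d^T(p-1)=d^T(p)=d^S(p)\ge\mu(S),\]
where the last step uses $S(x)\le T(x)+1\le p$.
\end{proof}

\subsection{Elementary diagrams}

For cells $x,y\in D$, write $y\preceq x$ if $y$ is weakly below and weakly to the right of $x$. This is a partial order on $D$.

\begin{definition}\label{def:adm}
A map $f:D\to\N$ is \textbf{admissible} if:
\begin{enumerate}
\item $f(x)\le D(x)$ for all $x$,
\item $f$ is strictly increasing up each column, and
\item $f(y)\le f(x)$ whenever $y\preceq x$.
\end{enumerate}
\end{definition}

Admissible maps play the role of the lock tableaux of \cite{AS22} and the northeast tableaux of \cite{BCH}. The order in which cells are moved in the next proof is that of the canonical procedure in \cite[Section 5]{BCH}.

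\begin{proposition}\label{prop:adm}
For every diagram $D$, the position maps of the diagrams in $\Pe(D)$ are exactly the admissible maps.
\end{proposition}

\begin{proof}
Every position map satisfies (1) and (2), and that of $D$ satisfies (3). An elementary move lowers a single cell $x$, which is rightmost in its current row. If (3) holds before the move, then every $y\prec x$ lies strictly lower than $x$, and so (3) still holds afterwards.

Conversely, let $f$ be admissible. Treat the rows of $D$ from bottom to top, and each row from right to left. When we reach $x=(r,c)$, any other cell $y$ in a column $c'\ge c$ is of one of two kinds. Either $y\prec x$, and $y$ has already been moved to row $f(y)\le f(x)$, with strict inequality if $c'=c$; or $y$ is still in its original row, above $r$. Hence elementary moves can take $x$ down to row $f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ele}]
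(Proof of $\Rightarrow$) Suppose that $c,c',q,b$ satisfy (a)--(c), and let $T$ be the result of the $(c,q,b)$-compression. Let $y=(q,c')$, and let $x$ be the second highest cell of column $c$ in rows $[b]$. By (a), $y\preceq x$. By (b) and Lemma~\ref{lem:compress}, $T(y)=q$ and $T(x)\le q-1$. Thus $T\notin\Pe(D)$ by Proposition~\ref{prop:adm}.

(Proof of $\Leftarrow$) Suppose that $D$ is not elementary. Then some move $r\to s$, in a column $c$, takes a diagram $S\in\Pe(D)$ to a diagram $T\notin\Pe(D)$. By Proposition~\ref{prop:adm}, there are cells $y\preceq x$ with $T(y)>T(x)$. Choose such a pair with $p=S(x)$ as large as possible.

Since $S(y)\le S(x)$, the move lowers $x$, the cell $y$ lies in a column $c'>c$, and $S(y)=T(y)=p$. Row $r$ of $S$ is empty to the right of column $c$, so $s<p<r$. The next cell $x^+$ above $x$ in column $c$ therefore has $S(x^+)=p+1$ and $T(x^+)=p$. By the maximality of $p$,
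\begin{equation}\label{eq:below}
T(z)\le p\quad\text{for all } z\preceq x^+.
\end{equation}
Put $q=D(y)$ and $b=D(x^+)$. Then $p\le q\le D(x)<b$, which gives (a). A cell $z$ of column $c'$ in rows $[q+1,b]$ would have $T(z)>T(y)=p$, contrary to \eqref{eq:below}. This gives (b). Finally, \eqref{eq:below} implies $W_c(b)\le p\le q$, which is (c).
\end{proof}

In a northeast diagram, (a) and (b) are already incompatible, so we recover \cite[Theorem 1.2]{BCH}. The diagram $(\{2,3\},\{2\})$ is not elementary, while $(\{2,3\},\{1\})$ is elementary but not northeast.

\section{Monomial multiplicity-free polynomials}\label{sec:mf}

\subsection{A criterion for elementary diagrams}

We recall the statement to be proved.

\begin{repeattheorem}[Theorem~\ref{thm:mf}]
Let $D$ be an elementary diagram. Then $\K_D$ is monomial multiplicity-free if and only if there are no cells $x=(r,c)$ and $y=(r',c')$ of $D$ such that:
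\begin{itemize}
\item[(a)] $r<r'$ and $c<c'$, and
\item[(b)] $\ell(x)<r$ and $\ell(y)<r$.
\end{itemize}
\end{repeattheorem}

\begin{proof}
(Proof of $\Rightarrow$) Suppose that such cells exist. By Propositions~\ref{prop:floor} and~\ref{prop:adm}, $\ell$ is the pointwise minimum of all admissible maps, so $\ell$ is admissible. Let $I=\{z:z\prec x\text{ or }z\prec y\}$. By (a), $x$ and $y$ are incomparable, so neither lies in $I$. Let $(f(x),f(y))$ be either $(r,r-1)$ or $(r-1,r)$. Put $f(z)=\ell(z)$ for $z\in I$, and $f(z)=D(z)$ for all remaining cells. By (a) and (b), $\ell(z)\le f(z)\le D(z)$ for every $z$.

Let $z\prec z'$. If $z'\in I\cup\{x,y\}$, then $z\in I$ and $f(z)=\ell(z)\le\ell(z')\le f(z')$. Otherwise $f(z)\le D(z)\le D(z')=f(z')$. In both cases the middle inequality is strict when $z$ and $z'$ share a column. Hence both choices of $f$ are admissible, and they give distinct diagrams with the same monomial.

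(Proof of $\Leftarrow$) Suppose that distinct $T,T'\in\PP(D)$ have the same monomial, and let $p$ be the highest row in which they differ. After exchanging $T$ and $T'$ if necessary, there are $c<c'$ with $(p,c)\in T\setminus T'$ and $(p,c')\in T'\setminus T$. Let $x$ and $y$ be the cells of $D$ in columns $c$ and $c'$ with $T(x)=p$ and $T'(y)=p$. The two diagrams agree above row $p$, so $T'(x)<p$ and $T(y)<p$.

The position map of $T'$ is admissible and $T'(y)>T'(x)$, so $y\not\preceq x$. This gives (a). By Proposition~\ref{prop:floor}, both $\ell(x)$ and $\ell(y)$ are less than $p\le D(x)$, which gives (b).
\end{proof}

\subsection{Hardness for arbitrary diagrams}

We now encode cycles of a graph as repeated monomials. Write $f\doteq g$ when $f$ and $g$ agree up to a monomial factor.

\begin{lemma}\label{lem:forest}
Let $F$ be the edge set of a loopless graph with vertices in $\N$. Then $\prod_{\{i,j\}\in F}(x_i+x_j)$ is monomial multiplicity-free if and only if $F$ contains no cycle.
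\end{lemma}

\begin{proof}
The terms of the product correspond to orientations of $F$, with exponents recording indegrees. Orienting a cycle cyclically in its two ways, and fixing the other edges, gives a repeated term. Conversely, suppose that two distinct orientations have the same indegrees. In either one, the edges on which they differ form a nonempty digraph with equal indegree and outdegree at each vertex. Such a digraph contains a cycle.
\end{proof}

\begin{lemma}\label{lem:product}
Let $L$ be a diagram whose rightmost column is $[h]$, and let $R$ be a diagram contained in rows $[h]$. If $D$ consists of the columns of $L$ followed by those of $R$, then $\K_D=\K_L\K_R$.
\end{lemma}

\begin{proof}
The column $[h]$ never changes, so every move in $L$ starts above row $h$, where $R$ never has a cell. Moves in $R$ do not depend on $L$. Hence $\PP(D)=\PP(L)\times\PP(R)$.
\end{proof}

\begin{definition}
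For $s,s'<r$, the \textbf{edge block} $A(r;s,s')$ is the diagram
\[\bigl([r]\setminus\{s\},\ \ [r+1]\setminus\{s',r\},\ \ [r-1]\bigr).\]
For $s,s',t<q$, the \textbf{switch block} $B(q;s,s',t)$ consists of $A(q+1;s,s')$ followed by the two columns $[q+1]\setminus\{t\}$ and $[q-1]$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\drawcol{1}{2,3}\drawcol{2}{1,4}\drawcol{3}{1,2}
\draw (0,6.5)--(0,0)--(3.5,0);
\end{tikzpicture}\hspace{2.5cm}
\begin{tikzpicture}[scale=0.45]
\drawcol{1}{2,3,4,5}\drawcol{2}{1,3,4,6}\drawcol{3}{1,2,3,4}\drawcol{4}{1,2,4,5}\drawcol{5}{1,2,3}
\draw (0,6.5)--(0,0)--(5.5,0);
\end{tikzpicture}
\caption{The edge block $A(3;1,2)$ and the switch block $B(4;1,2,3)$.}\label{fig:blocks}
\end{figure}

Examples appear in Figure~\ref{fig:blocks}. The next lemma shows that an edge block offers the edge $\{s,s'\}$, while a switch block offers $\{s,s'\}$ or $\{q,t\}$ but never both.

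\begin{lemma}\label{lem:blocks}
Put $g(u,v)=(u+x_s)(v+u+x_{s'})=x_sx_{s'}+u(x_s+x_{s'})+u^2+vx_s+uv$. Then
\begin{align*}
\K_{A(r;s,s')}&\doteq g(x_r,x_{r+1}),\\
\K_{B(q;s,s',t)}&\doteq x_tx_q\,g(x_{q+1},x_{q+2})+\bigl(x_{q+1}^3+x_{q+1}^2x_{q+2}\bigr)(x_q+x_t).
\end{align*}
\end{lemma}

\begin{proof}
In $A(r;s,s')$, the third column never changes, and it prevents all moves from rows $[r-1]$. The only moves are $r\to s$ in the first column, and $r+1\to r$ followed by $r\to s'$ in the second. All six combinations occur, since the first column may be treated first. This proves the first formula.

In $B(q;s,s',t)$, the fifth column prevents all moves from rows $[q-1]$. The fourth column therefore has three states,
\[[q+1]\setminus\{t\},\qquad[q+1]\setminus\{q\},\qquad[q].\]
Up to a common factor, they contribute $x_qx_{q+1}$, $x_tx_{q+1}$, and $x_tx_q$. The third state is final and can be reached at once. After that all six states of the first three columns are available, which gives $x_tx_q\,g(x_{q+1},x_{q+2})$. Until the third state is reached, the fourth column has a cell in row $q+1$, so the only move in the first three columns is $q+2\to q+1$. The first two states thus contribute $x_{q+1}(x_{q+2}+x_{q+1})\cdot x_{q+1}(x_q+x_t)$.
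\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Each move decreases the sum of the row indices, so every sequence of moves has polynomial length. Two sequences ending in distinct diagrams with the same monomial certify a multiplicity. The problem is therefore in coNP.

For hardness we reduce from 3-SAT, which is NP-complete \cite{GJ79}. Let $\Phi$ be a formula with $m\ge3$ clauses, each containing three occurrences of literals. Two distinct occurrences \textbf{clash} if they lie in the same clause or are negations of each other. List the clashing pairs as $(o_1,o_1'),\dots,(o_N,o_N')$, ordering each pair arbitrarily.

\textbf{The graph.} Take vertices $v_0,\dots,v_{m-1}$ and put $v_m=v_0$. For each occurrence $o$ in clause $i$, join $v_{i-1}$ to $v_i$ by a path $P_o$, so that these paths are internally disjoint. The path $P_o$ is a concatenation of pieces, one for each clashing pair containing $o$. The $k$th pair contributes a single edge $\{s_k,s_k'\}$ to $P_{o_k}$, and two consecutive edges $\{t_k,q_k\},\{q_k,t_k'\}$ to $P_{o_k'}$. Call a set of edges \textbf{allowed} if there is no $k$ for which it contains both $\{s_k,s_k'\}$ and $\{t_k,q_k\}$.

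Every cycle of this graph is a union of entire paths $P_o$, and it is allowed exactly when no two of the corresponding occurrences clash. A cycle using at most one path from each clause must use exactly one from each. Allowed cycles thus correspond to choices of one occurrence from each clause, no two of them negations of each other. Hence an allowed cycle exists if and only if $\Phi$ is satisfiable.

\textbf{The diagram.} Number the vertices other than $q_1,\dots,q_N$ by $1,\dots,n$. These include all the $s_k,s_k',t_k,t_k'$. Give $q_k$ the number $n+5k-4$, and put
\[A_k=A(q_k+3;\,q_k,t_k'),\qquad B_k=B(q_k;\,s_k,s_k',t_k).\]
Let $D$ consist of the blocks $A_N,B_N,A_{N-1},B_{N-1},\dots,A_1,B_1$, from left to right. It has $n+5N$ rows and $8N$ columns, and it can be built in polynomial time. The last column of $A_k$ is $[q_k+2]$, and all later blocks lie in rows $[q_k+2]$. The last column of $B_k$ is $[q_k-1]$, and all later blocks lie in rows $[q_k-1]$. By Lemma~\ref{lem:product},
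\[\K_D=\prod_{k=1}^N\K_{A_k}\K_{B_k}.\]

Replace each factor by its expression in Lemma~\ref{lem:blocks}; this does not affect multiplicity-freeness. Call the variables $x_{q_k+i}$ with $1\le i\le4$ \textbf{auxiliary}. None is indexed by a vertex, and each now occurs in only one factor. Expand every factor in its auxiliary variables. Up to monomial factors, the nonzero coefficients are $1$ and $x_{q_k}+x_{t_k'}$ for $A_k$, and they are $1$, $x_{s_k}+x_{s_k'}$, and $x_{q_k}+x_{t_k}$ for $B_k$. Since different factors have disjoint auxiliary variables, the nonzero coefficients of the whole product are, up to monomial factors, precisely the polynomials
\[\prod_{\{i,j\}\in F}(x_i+x_j),\qquad F\text{ allowed}.\]
Subsets of allowed sets are allowed. By Lemma~\ref{lem:forest}, $\K_D$ is therefore monomial multiplicity-free if and only if there is no allowed cycle, that is, if and only if $\Phi$ is unsatisfiable.
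\end{proof}

\section{Ranked posets}\label{sec:ranked}

For a northeast diagram, $\PP(D)$ is ranked only if every cover is an elementary move \cite[Lemma 4.1]{BCH}. This fails in general: the Kohnert poset of $(\{2,3\},\{1,2\})$ consists of a single jump. We therefore begin by counting the covers that make up a move.

\begin{definition}
A row of a diagram is \textbf{open} for column $c$ if it has no cell strictly to the right of column $c$. The \textbf{length} of a move $r\to s$ in column $c$ is the number of rows in $[s+1,r]$ that are open for column $c$.
\end{definition}

Every move has positive length, and elementary moves have length $1$. The availability, effect, and length of a move do not depend on the columns to its left.

\begin{lemma}\label{lem:length}
If a move of length $\lambda$ takes $S$ to $T$, then some saturated chain from $S$ to $T$ consists of $\lambda$ covers. In particular, the covers of $\PP(D)$ are the moves of length $1$. If $\PP(D)$ is ranked, then any two sequences of moves with the same endpoints have the same total length.
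\end{lemma}

\begin{proof}
Let the move be $r\to s$ in column $c$, and let $p_1<\dots<p_\lambda=r$ be the open rows in $[s+1,r]$. The moves $p_1\to s,\ p_2\to p_1,\ \dots,\ p_\lambda\to p_{\lambda-1}$ take $S$ to $T$, and each has length $1$. It remains to see that the move is a cover when $\lambda=1$. Positions never increase, so the first move of any sequence from $S$ to $T$ lowers only cells that $r\to s$ lowers. It thus starts in column $c$, in an open row of $[s+1,r]$. This row must be $r$, so the sequence consists of the given move alone.
\end{proof}

We restate the classification before proving it. The exchange of moves in Case~1 below follows the idea of \cite[Theorem 3.4]{CHMP23}.

\begin{repeattheorem}[Theorem~\ref{thm:ranked}]
For any diagram $D$, the poset $\PP(D)$ is ranked if and only if there are no column $c$ and rows $q<b$ such that:
\begin{itemize}
\item[(a)] column $c$ has at least two cells in rows $[q,b]$,
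\item[(b)] some column to the right of $c$ has a cell weakly above row $q$,
\item[(c)] $W_c(b)\le q$, and
\item[(d)] $W_c(q)<q$.
\end{itemize}
When $\PP(D)$ is ranked, $\rho(T)=\sum_{(r,c)\in T}\max(r,h_c)$ is a rank function.
\end{repeattheorem}

\begin{proof}
(Proof of $\Rightarrow$) Suppose that $c,q,b$ satisfy (a)--(d). We show that $\PP(D)$ is not ranked. Throughout, ``open'' means open for column $c$. For $T\in\PP(D)$, the poset $\PP(T)$ is an order ideal of $\PP(D)$, so we may replace $D$ by $T$. We first arrange, keeping (c) and (d), that:
\begin{itemize}
\item[(a$'$)] column $c$ has cells in rows $q$ and $b$ and none between them, and
\item[(b$'$)] some column to the right of $c$ has a cell in rows $[q,b]$.
\end{itemize}

Let $a<a'$ be the two lowest rows weakly above $q$ that column $c$ occupies. Let $t\ge q$ be the highest row that is not open. By \eqref{eq:lip}, raising $q$ and lowering $b$ preserve (c) and (d), so we replace $(q,b)$ by $(\min(a,t),a')$. If now $q=a$, then (a$'$) holds. Otherwise $q=t<a$, so all rows above $q$ are open. We then bring the cells in rows $a$ and $a'$ down to rows $q$ and $q+1$ by elementary moves, and put $b=q+1$. Condition (c) persists because $W_c(a')$ has not changed. Condition (d) persists because only column $c$ has changed, and now $w_c(q)=w_c(q+1)-1<q$. So (a$'$) holds in either case.

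If (b$'$) fails, take the lowest row above $b$ that is not open, and bring its rightmost cell down to row $b$ by elementary moves. The column of that cell then has at most $(q-1)+1$ cells in rows $[b]$, and nothing has changed in rows $[q]$. Thus (a$'$), (b$'$), (c), and (d) all hold.

By (a$'$) and (c), column $c$ has an empty position below row $q$. Let $(s,c)$ be the highest one. In the $(c,q,b)$-compression, the moves in column $c$ are elementary moves from rows $b,\dots,q+2$, followed by $q+1\to s$. This jump is the last move of the compression.

\textbf{Case 1:} $W_{c+1}(b)<q$. Let $S$ be the diagram just before the last move. By (b$'$) and Lemma~\ref{lem:compress}, row $q$ of $S$ is not open. If some row in $[s+1,q-1]$ is open, let $p$ be the highest one, apply $p\to s$ in column $c$, and rename the result $S$ and the row $p$ as $s$. The move $q+1\to s$ now has length $1$ in $S$.

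Since $W^S_{c+1}(q)\le W_{c+1}(b)<q$, we can clear row $q$ of $S$ from column $c+1$ on. We may perform $q+1\to s$ either before or after this clearing. The final diagram and the lengths of the clearing moves are the same in both orders. However, $q+1\to s$ has length at least $2$ after the clearing, because rows $q$ and $q+1$ are then both open. By Lemma~\ref{lem:length}, $\PP(D)$ is not ranked.

\textbf{Case 2:} $W_{c+1}(b)=q$. By (d), we can clear row $q$ of $D$ from column $c+1$ on. Call the result $S$, and obtain $S'$ from $S$ by the move $q\to s$ in column $c$. Both diagrams satisfy (c), so we may apply the $(c,q,b)$-compression to each.

The two compressions make the same moves to the right of column $c$, and the same elementary moves in column $c$ from rows $b,\dots,q+2$. The last move is $q+1\to s$ for $S$ and $q+1\to q$ for $S'$, so they end in the same diagram. Some column to the right of $c$ has exactly $q$ cells in rows $[b]$, and by the time of the last move it contains $[q]$. Both last moves therefore have length $1$, and the two compressions have the same total length. The route from $S$ through $S'$ is thus strictly longer than the direct one. Again $\PP(D)$ is not ranked.

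\medskip
(Proof of $\Leftarrow$) We show that if $\rho$ is not a rank function, then some $c,q,b$ satisfy (a)--(d). This also proves the last sentence of the theorem.

For each $c$, some column $c'\ge c$ of $D$ contains $[h_c]$, and it does so in every diagram of $\PP(D)$. Hence each move $r\to s$ in column $c$ has $r>h_c$, and it decreases $\rho$ by $r-\max(s,h_c)$. This equals $1$ unless the move is a jump with $r\ge h_c+2$. Call such a move \textbf{bad}. Since $\rho$ is not a rank function, some cover is bad. Choose a saturated chain descending from $D$ whose last step is its only bad step. Let this step be a jump from row $q+1$ in column $c$, applied to a diagram $S$.

Since $q>h_c$, condition (d) holds. The jump has length $1$, so $S$ has a cell in row $q$ to the right of column $c$. Cells only move down, so (b) holds. Let $x$ and $x^+$ be the cells in column $c$ of $D$ with $S(x)=q$ and $S(x^+)=q+1$, and put $b=D(x^+)$. Then $q\le D(x)<b$, which gives (a).

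For (c), consider a step of the chain that lowers $x^+$ from a row $p$. If $p=q+1$, this is the last step, and it starts in row $p$. If $p\ge q+2$, the step starts above row $h_c+2$ and is not bad, so it is elementary and again starts in row $p$. In both cases row $p$ is open at that moment. By induction along the chain, $T(z)\le T(x^+)$ for every $z\preceq x^+$ and every diagram $T$ of the chain. In the last diagram $x^+$ has position $q$. So all cells of $D$ in rows $[b]$ and columns $c'\ge c$ end in rows $[q]$, and $W_c(b)\le q$.
\end{proof}

\section{Bounded posets}\label{sec:bounded}

We prove Theorem~\ref{thm:bounded} by finding the lowest and the highest row in which each cell can come to rest. Let $M_c$ be the largest number of cells in a column $c'\ge c$ of $D$. For $x=(r,c)\in D$, put
\[u(x)=\min\bigl(r,\,M_c-e(x)\bigr),\]
where $e(x)$ again counts the cells above $x$ in its column. The observation behind the upper bound below appears in \cite[Lemma 5.3]{BCH}, and the same column maxima are used in \cite{KMM25} to find the fewest moves leading to a minimal element.

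\begin{proposition}\label{prop:range}
Let $x$ be a cell of a diagram $D$. As $T$ ranges over the minimal elements of $\PP(D)$, the least value of $T(x)$ is $\ell(x)$ and the greatest is $u(x)$.
\end{proposition}

\begin{proof}
Every diagram lies above a minimal element, and moves never increase positions. The first assertion thus follows from Proposition~\ref{prop:floor}.

Let $x=(r,c)$, let $T$ be minimal, and let $(p,c)\in T$. The rightmost cell in row $p$ of $T$ cannot move, so its column contains $[p]$. Hence $p\le M_c$. Column $c$ of $T$ therefore lies in rows $[M_c]$, which gives $T(x)\le M_c-e(x)$ and so $T(x)\le u(x)$.

To attain this bound, let $b$ be the top row of $D$, and let $S$ be the result of the $(c,M_c,b)$-compression. By Lemma~\ref{lem:compress}, $S(x)=u(x)$. All columns $c'\ge c$ of $S$ lie in rows $[M_c]$, so one of them equals $[M_c]$. That column never changes, and consequently no move in column $c$ is ever possible again. Every minimal element $T\le S$ thus has $T(x)=u(x)$.
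\end{proof}

\begin{repeattheorem}[Theorem~\ref{thm:bounded}]
For any diagram $D$, the poset $\PP(D)$ is bounded if and only if there is no cell $x=(r,c)$ of $D$ such that:
\begin{itemize}
\item[(a)] $W_c(r)<r$, and
\item[(b)] some column to the right of $c$ has more than $W_c(r)+e(x)$ cells.
\end{itemize}
\end{repeattheorem}

\begin{proof}
By Proposition~\ref{prop:range}, $\PP(D)$ is bounded if and only if $\ell(x)=u(x)$ for every cell $x$. Column $c$ itself has at most $W_c(r)+e(x)$ cells, so (a) and (b) together say precisely that $W_c(r)<u(x)$.

(Proof of $\Rightarrow$) Suppose that $x$ satisfies (a) and (b). Taking $b=r$ in \eqref{eq:floor} gives $\ell(x)\le W_c(r)<u(x)$, so $\PP(D)$ is not bounded.

(Proof of $\Leftarrow$) Suppose that $\ell(y)<u(y)$ for some cell $y=(a,c)$. On passing upward to a row that column $c$ does not occupy, $w_c$ is unchanged and $W_c$ does not decrease. The minimum defining $\ell(y)$ is therefore attained at the row of a cell $x=(r,c)$ with $r\ge a$. Put $k=w_c(r)-w_c(a)$. Then $a+k\le r$ and $e(y)=e(x)+k$, so
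\[W_c(r)=\ell(y)+k<u(y)+k\le u(x).\]
Thus $x$ satisfies (a) and (b).
\end{proof}

If the column sizes weakly decrease from left to right, then (b) never holds. This recovers the sufficient condition of \cite[Proposition 3.2]{CHMP23}.

\section{Applications to southwest and Rothe diagrams}\label{sec:app}

Southwest diagrams include the diagrams of all Demazure characters and Schubert polynomials. For a southwest diagram, Definition~\ref{def:classes} gives
\begin{equation}\label{eq:sw}
W_c(r)=w_c(r)\quad\text{whenever column $c$ has a cell weakly above row $r$,}
\end{equation}
and our criteria simplify accordingly.

\begin{coro}\label{cor:sw}
Let $D$ be a southwest diagram.
\begin{itemize}
\item[(i)] $D$ is elementary if and only if there are no $p<q<b$ and $c<c'$ with $(q,c),(b,c),(q,c')\in D$ and $(p,c),(b,c')\notin D$.
\item[(ii)] $\PP(D)$ is ranked if and only if no empty position has both at least two cells above it in its column and a cell strictly above and strictly to the right of it.
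\item[(iii)] $\PP(D)$ is bounded if and only if every column with an empty position below a cell has at least as many cells as each column to its right.
\end{itemize}
\end{coro}

\begin{proof}
(i) Given $c,c',q,b$ as in Theorem~\ref{thm:ele}, lower $b$ to the row of the second cell of column $c$ weakly above row $q$. Then $(q,c)\in D$ because $D$ is southwest, and $w_c(b)\le q$ provides an empty position $(p,c)$ with $p<q$. Conversely, suppose that the stated configuration occurs. Raise $q$ to the highest row below $b$ occupied by column $c'$; again $(q,c)\in D$. Then lower $b$ to the next row above $q$ occupied by column $c$. Conditions (a) and (b) of Theorem~\ref{thm:ele} now hold, and $W_c(b)=w_c(b)\le q$ by \eqref{eq:sw} and the empty position $(p,c)$.

(ii) Conditions (a) and (c) of Theorem~\ref{thm:ranked} give an empty position $(p,c)$ with $p<q$, and by (a) and (b) it has the stated cells above it. Conversely, given such a position $(p,c)$, put $q=p+1$ and let $b$ be the row of the second cell above it in column $c$. Then (a) and (b) hold. Since $w_c(b)\le(p-1)+2=q$ and $w_c(q)<q$, conditions (c) and (d) follow from \eqref{eq:sw}.

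(iii) By \eqref{eq:sw}, condition (a) of Theorem~\ref{thm:bounded} says that $x$ has an empty position below it, and $W_c(r)+e(x)$ is the number of cells in column $c$.
\end{proof}

The \textbf{Rothe diagram} of a permutation $\pi$ is
\[D(\pi)=\{(i,\pi_j):i<j,\ \pi_i>\pi_j\}=\{(i,c):c<\pi_i,\ i<\pi^{-1}(c)\}.\]
The second description shows that it is southwest. For these diagrams, parts (i) and (ii) become pattern avoidance conditions. The first is a counterpart of Gao's theorem \cite{G21} that the RC-graphs of $\pi$ are connected by simple ladder moves exactly when $\pi$ avoids $1432$.

\begin{coro}
The diagram $D(\pi)$ is elementary if and only if $\pi$ avoids $1432$.
\end{coro}

\begin{proof}
(Proof of $\Rightarrow$) An occurrence of $1432$ in positions $p<q<b<j$ gives the configuration of Corollary~\ref{cor:sw}(i), with $c=\pi_j$ and $c'=\pi_b$.

(Proof of $\Leftarrow$) Given that configuration, write $c=\pi_j$ and $c'=\pi_k$. Then $b<j$, $q<k$, $\pi_b>\pi_j$, and $\pi_p<\pi_j<\pi_k<\pi_q$. If $k\le b$, the positions $p,q,k,j$ form the pattern $1432$. If $k>b$, then $(b,c')\notin D(\pi)$ forces $\pi_b<\pi_k$, and the positions $p,q,b,j$ form it.
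\end{proof}

\begin{coro}
The poset $\PP(D(\pi))$ is ranked if and only if $\pi$ avoids $1432$, $13524$, $14523$, and $134265$.
\end{coro}

\begin{proof}
For $p<j$ with $\pi_p<\pi_j$, let $\sigma$ be the subsequence of entries of $\pi$ that lie after position $p$ and exceed $\pi_j$. Apply Corollary~\ref{cor:sw}(ii) to the empty positions $(p,\pi_j)$. It shows that the poset fails to be ranked exactly when, for some such $p$ and $j$, the sequence $\sigma$ has at least two entries before position $j$ and is not increasing. An occurrence of any of the four patterns produces this situation, with $\pi_p$ and $\pi_j$ in the roles of $1$ and $2$.

Conversely, suppose that $\sigma$ is as described. If its entries before position $j$ are not increasing, then $\pi$ contains $1432$. Otherwise, let $\alpha<\beta$ be the last two of those entries. If some entry $\gamma$ of $\sigma$ after position $j$ is less than $\beta$, then $\pi_p,\alpha,\beta,\pi_j,\gamma$ form $13524$ or $14523$. If there is no such $\gamma$, then $\sigma$ has an inversion whose two entries lie after position $j$ and exceed $\beta$. Together with $\pi_p,\alpha,\beta,\pi_j$, they form $134265$.
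\end{proof}

\end{document}
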